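\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\X{{\mathcal X}}
\def\U{{\mathcal U}}
\def\NS{\operatorname{NS}}

\title{One-cycles on Enriques manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the second integral homology group of any Enriques manifold of $K3^{[n]}$-type and index two is generated by algebraic curves. The same holds for the standard quotients of generalized Kummer varieties. Thus these manifolds satisfy the integral Hodge conjecture for 1-cycles.
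\end{abstract}

An \emph{Enriques manifold} is a quotient $Y=X/G$ of an irreducible holomorphic symplectic (IHS) manifold by a non-trivial finite group acting freely. The order of $G$ is called the \emph{index} of $Y$. These manifolds were introduced by Boissi\`ere, Nieper-Wisskirchen and Sarti \cite{BNS} and by Oguiso and Schr\"oer \cite{OS}. They are projective and satisfy $H^2(Y,\O_Y)=0$, so the integral Hodge conjecture for 1-cycles on $Y$ asks whether the whole of $H_2(Y,\ZZ)$, torsion included, is generated by classes of curves.

For varieties of Kodaira dimension zero, this property is sensitive to \'etale quotients. It holds for threefolds with trivial canonical bundle, by work of Grabowski, Voisin and Totaro (see \cite{Voisin,Totaro}), but Benoist and Ottem \cite{BO} showed that it fails for the product of an Enriques surface and a very general elliptic curve. In higher dimension, Mongardi and Ottem \cite{MO} proved it for projective IHS manifolds of $K3^{[n]}$-type and of generalized Kummer type. For a quotient $Y$ of index $d$ of such a manifold, their theorem shows that $d$ times any class in $H_2(Y,\ZZ)$ is algebraic. Our main result removes this factor for involutions in $K3^{[n]}$-type.

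\begin{theorem}\label{main}
Let $X$ be an IHS manifold of $K3^{[n]}$-type and let $g$ be an involution of $X$ without fixed points. Then the integral Hodge conjecture holds for 1-cycles on $X/g$.
\end{theorem}

This covers the quotients of Hilbert schemes and of moduli spaces of sheaves in \cite{OS}, and the quotients of moduli spaces of twisted sheaves in \cite{Class}, which lie in other deformation families. The proof does not use any classification of free involutions. A more direct argument treats the usual examples of Kummer type, whose construction is recalled in Section \ref{kummer}.

\begin{theorem}\label{kum}
The integral Hodge conjecture holds for 1-cycles on all deformations of the Enriques manifolds of index $2$, $3$ and $4$ obtained from the generalized Kummer variety of a product of two elliptic curves.
\end{theorem}

We do not settle the question for arbitrary Enriques manifolds: free actions other than those in the two theorems are not treated here. Brauer groups of known Enriques manifolds, which are dual to the torsion of $H_2(Y,\ZZ)$, are studied in \cite{FRTV}.

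Rational curves cannot prove Theorem \ref{main}, since they lift to $X$. We use curves of arithmetic genus one, whose expected dimension on $Y$ is zero. We specialize $X$ to the Hilbert scheme of a Kummer surface, where $g$ survives only as a rational map. There we join a point $a$ to $g(a)$ by a rigid chain of rational curves. Identifying the two ends gives a cycle which deforms to the nearby quotients, although its components do not. Deforming rigid reducible curves from a Kummer surface is a method of Bogomolov--Mumford and Mori--Mukai \cite{MM}. Deformations of rational curves from Hilbert schemes were applied to the integral Hodge conjecture in \cite{MO}.

\section{Preliminaries}

We work over $\CC$, and homology has integer coefficients. A class in $H_2$ is \emph{algebraic} if it is an integral combination of classes of curves.

\subsection{Enriques manifolds}

Let $\pi:X\to Y=X/G$ be the universal cover of an Enriques manifold of dimension $2n$, and let $\sigma$ be the symplectic form on $X$. The group $G=\langle g\rangle$ is cyclic, its order divides $n+1$, and it acts faithfully on $\CC\sigma$ \cite{OS}. The Kuranishi space of $Y$ is the fixed locus of $G$ in that of $X$, so it is smooth. Since $H_2(X)=\pi_2(Y)$ and $H_2(G)=0$, Hopf's theorem shows that $\pi_*:H_2(X)\to H_2(Y)$ is surjective.

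We call a class in $H_2(Y)$ \emph{persistent} if it is algebraic on all sufficiently small deformations of $Y$.

\begin{lemma}\label{persistent}
The persistent classes form a subgroup which is preserved by parallel transport in families of Enriques manifolds. At a very general point of the Kuranishi space, every algebraic class is persistent.
\end{lemma}

\begin{proof}
As $H^2(Y,\O_Y)=0$, the Kuranishi family is projective over a small ball. Its relative space of effective 1-cycles has countably many components, all proper over the ball. Hence the locus where a given class is algebraic is a countable union of closed analytic subsets. By Baire's theorem, it is the whole ball as soon as it has an interior point. Both statements follow.
\end{proof}

Let $P\subset H_2(X)$ be the group of classes whose image in $H_2(Y)$ is persistent. It contains $(1-g)H_2(X)$. A $g$-invariant class pairs trivially with $\sigma$, so it is a Hodge class on every deformation of $(X,g)$. If $X$ is of $K3^{[n]}$-type or generalized Kummer type, such a class is algebraic by \cite[Theorem 0.1]{MO}. So in these cases
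\begin{equation}\label{inP}
H_2(X)^G+(1-g)H_2(X)\subset P .
\end{equation}
In particular $2H_2(X)\subset P$ when $g$ is an involution.

\subsection{Manifolds of $K3^{[n]}$-type}

Let $n\ge2$. For a K3 surface $S$ we have $H_2(S^{[n]})=H_2(S)\oplus\ZZ\tau$, where $\tau$ is the class of a general fibre of the Hilbert--Chow divisor over its image.

For $X$ of $K3^{[n]}$-type, $H^2(X,\ZZ)$ has a natural embedding, up to isometry, in the Mukai lattice $\Lambda=U^4\oplus E_8(-1)^2$. The image is $v^\perp$ for a primitive vector $v$ of square $2n-2$. We need the following facts, which rest on the work of Verbitsky and Markman; see \cite[Theorems 1.3, 1.6 and 9.8]{Markman}.

\begin{enumerate}
\item[(T1)] An isometry $H^2(X,\ZZ)\to H^2(X',\ZZ)$ which extends to $\Lambda$ is, up to sign, a parallel transport operator.
\item[(T2)] Let $\psi:H^2(X,\ZZ)\to H^2(X',\ZZ)$ be a parallel transport operator and a Hodge isometry, with $X$ projective. Then there is a birational map $X\dashrightarrow X'$ which agrees with $\psi$ on the transcendental lattice. If $\psi$ sends an ample class to an ample class, then $\psi$ is induced by an isomorphism.
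\item[(T3)] A birational self-map of $X$ is determined by its action on $H^2(X,\ZZ)$ (see \cite{Beauville,HT}).
\end{enumerate}

\subsection{Deforming cycles of rational curves}

Let $X_0$ be an IHS manifold with symplectic form $\sigma$. Let $g$ be an isomorphism from a neighbourhood of a point $a$ onto a neighbourhood of a point $b\ne a$, such that $g^*\sigma=-\sigma$.

A \emph{chain} from $a$ to $b$ consists of smooth rational curves $R_1,\dots,R_l\subset X_0$, with $l\geq2$, and points $c_0=a,c_1,\dots,c_l=b$, such that $c_{k-1}$ and $c_k$ are distinct points of $R_k$. A curve may occur several times. The \emph{class} of the chain is $\sum[R_k]\in H_2(X_0)$. We call the chain \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\sigma(T_{c_k}R_k,T_{c_k}R_{k+1})\neq0$ for $0<k<l$, and $\sigma(T_bR_l,dg(T_aR_1))\ne0$;
\item[(A2)] every one-parameter deformation $(R_k(s),c_k(s))$ of the chain inside $X_0$ with $g(c_0(s))=c_l(s)$ is constant.
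\end{enumerate}

\begin{proposition}\label{closing}
Let $\X\to\Delta$ be a smooth proper family over a disc, with central fibre $X_0$ and relative symplectic form $\sigma$. Suppose that $g$ extends to an isomorphism over $\Delta$ between neighbourhoods of $a$ and $b$ in $\X$. Let $\gamma\in H_2(X_0)=H_2(X_t)$ be the class of an admissible chain from $a$ to $b$. If $t$ is sufficiently small and $g|_{X_t}$ is the restriction of a free involution $g_t$ of $X_t$, then $\pi_*\gamma$ is algebraic on $X_t/g_t$.
\end{proposition}

\begin{proof}
Take the disjoint union of thin neighbourhoods $\U_k$ of the curves $R_k$ in $\X$. Glue $\U_k$ to $\U_{k+1}$ along their intersection inside a small ball around $c_k$, and glue $\U_l$ to $\U_1$ in the same way, using $g$. By (A1), the two curves involved in a gluing meet only at the centre of the closed ball. So the result is Hausdorff if the neighbourhoods are thin enough. We obtain a manifold $\U$, smooth over $\Delta$, whose central fibre $U_0$ contains a nodal cycle $C=R_1\cup\dots\cup R_l$ of arithmetic genus one. The forms $\sigma$ glue to a 2-form on $U_0$ with values in a flat line bundle $L$, whose monodromy around the cycle is $-1$.

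We claim that $C$ is an isolated point of the Douady space of $U_0$. Let $(C_s)$ be a flat deformation of $C$ in $U_0$ over a small disc. Each $C_s$ is an elliptic curve or a cycle of rational curves, and $L|_{C_s}$ is a non-trivial 2-torsion line bundle. Hence $H^0(C_s,\omega_{C_s}\otimes L)=0$. Dividing the pullback of $\sigma$ to the total space by $ds$ gives a section of $\omega_{C_s}\otimes L$ for every $s$. So this pullback vanishes on the smooth locus of the total space.

Near a node of $C$, the total space has an equation $uw=q(s)$ with $q(0)=0$. Extend its map to $U_0$ to a neighbourhood of $0$ in $\CC^3$, and write the pullback of a local primitive of $\sigma$ as
\[
\lambda=\sum A_{ij}(s)u^iw^j\,du+\sum B_{ij}(s)u^iw^j\,dw+(\cdots)\,ds .
\]
The integral of $\lambda$ over the circle $|u|=\epsilon$ in $C_s$ is
\[
2\pi i\sum_{k\ge1}\big(A_{k-1,k}(s)-B_{k,k-1}(s)\big)\,q(s)^k .
\]
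By Stokes' theorem it does not depend on $s$, so it is zero. But $A_{01}(0)-B_{10}(0)=-\sigma(\partial_u,\partial_w)$ is non-zero by (A1). Therefore $q\equiv0$. Thus no node is smoothed, and the family is constant by (A2). This proves the claim.

The normal bundle $N$ of $C$ in $U_0$ has degree $-K_{U_0}\cdot C+\deg\omega_C=0$, and so $\chi(N)=0$. The usual obstruction theory for local complete intersections \cite[Section I.2]{Kollar} shows that the relative Douady space of $\U/\Delta$ has dimension at least $\chi(N)+1=1$ at $C$. As $C$ is isolated in the fibre over $0$, it deforms to a curve $C_t\subset U_t$ for all small $t$.

Finally, if $g|_{X_t}$ extends to $g_t$, the maps $\U_k\cap X_t\to X_t/g_t$ glue to a holomorphic map $U_t\to X_t/g_t$. To find the class of the image of $C_t$, choose a $C^\infty$ trivialization of $\X$ in which $g$ is independent of $t$ near $a$. This induces a trivialization of $\U$ near $C$, and $C_t$ is homologous in $U_t$ to the resulting copy of $C$. That copy maps to the class $\pi_*\sum[R_k]$.
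\end{proof}

\section{Special chains of rational curves}

Let $A=E\times F$, where $E$ and $F$ are isogenous elliptic curves with complex multiplication, and let $S$ be the Kummer surface of $A$. This section proves the following statement, in which nothing is assumed about $g$ except its effect on $\sigma$.

\begin{proposition}\label{chains}
Let $n\ge3$, and let $g$ be an isomorphism between two non-empty Euclidean open subsets of $S^{[n]}$ with $g^*\sigma=-\sigma$. Then the classes of admissible chains generate $\NS(S)\oplus\ZZ\tau$ modulo $2$.
\end{proposition}

\subsection{Curves on the Kummer surface}

A translate of an elliptic curve in $A$ by a 2-torsion point gives a smooth rational curve on $S$. We call these curves \emph{straight}. Each of them meets four of the sixteen exceptional curves. Any two distinct curves which are straight or exceptional meet transversally. We write $N_0$ for the exceptional curve over $0$. The exceptional curves and the eight straight curves parallel to $E$ or $F$ form a connected configuration, the \emph{grid}.

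Away from the exceptional curves, the tangent directions of $S$ are identified with $\PP(T_0A)$. We fix a direction $\theta$ such that the corresponding one-parameter subgroup is dense in $A$; a very general direction has this property.

\begin{lemma}\label{dense}
Given finitely many points of $S$ outside the exceptional curves, there are infinitely many straight curves which meet $N_0$, pass as close as we wish to all of the points, and have direction as close as we wish to a prescribed one.
\end{lemma}

\begin{proof}
Perturb the prescribed direction so that its one-parameter subgroup is dense. A bounded disc in this subgroup passes close to lifts of all the points, and the same is then true for nearby directions. The directions of elliptic curves in $A$ form a projective line over an imaginary quadratic field, so they are dense in $\PP(T_0A)$.
\end{proof}

A \emph{loop} $w$ is a sequence of straight or exceptional curves $K_0=N_0,K_1,\dots,K_m=N_0$, with $m>0$ and $K_{k-1}\ne K_k$, together with points $z_k\in K_{k-1}\cap K_k$ such that $z_k\ne z_{k+1}$. We put $|w|=\sum_{k=0}^m[K_k]$.

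\begin{lemma}\label{loops}
The differences $|w|-|w'|$ of two loops generate $\NS(S)$ modulo $2$.
\end{lemma}

\begin{proof}
We first check that the straight and exceptional curves generate $\NS(S)$. The natural map $\NS(S)\to\NS(A)$ sends a straight curve to the corresponding elliptic curve, and $\NS(A)$ is generated by $E$, $F$ and graphs of homomorphisms. The kernel is the Kummer lattice, which is generated by the exceptional curves and their half-sums over affine hyperplanes of $A[2]$ \cite[Chapter 14]{Huy}. The difference of two parallel straight curves of the grid is such a half-sum, up to adding exceptional curves. These differences suffice, since every affine function on $A[2]$ is the sum of one on $E[2]$ and one on $F[2]$.

Now let $K$ be straight or exceptional. Join $N_0$ to $K$ by a path of distinct curves which are alternately exceptional and straight. By Lemma \ref{dense}, applied after a translation by a 2-torsion point, $K$ is a side of a triangle $K,K',K''$ made of one exceptional and two straight curves. We can choose it so that the point where the path enters $K$ is not a vertex. Let $w_r$ be the loop which follows the path, goes $r$ times around the triangle, and returns along the path. Then
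\[
|w_2|\equiv[K]\pmod 2,\qquad |w_2|-|w_1|=[K]+[K']+[K''].
\]
So modulo $2$ and differences of loops, all the generators have the same class, and three times this class is zero. Hence the class itself is zero.
\end{proof}

\subsection{Moves}

Let $K\subset S$ be a smooth rational curve. Let $c\neq c'$ be sets of $n$ distinct points of $S$ with $c\setminus K=c'\setminus K$, and put $r=\#(c\cap K)$. Then $c$ and $c'$ span a line
\[
R\subset K^{[r]}\times\{c\setminus K\}\cong\PP^r
\]
in $S^{[n]}$. We call it a \emph{move along $K$}. The discriminant in $\PP^r$ has degree $2r-2$, so
\begin{equation}\label{moveclass}
[R]=[K]-(r-1)\tau .
\end{equation}
Moves have the following two properties.

\begin{enumerate}
\item[(M1)] In $T_cS^{[n]}=\bigoplus_{z\in c}T_zS$, a non-zero tangent vector of $R$ has a non-zero component exactly at the points of $c\setminus c'$. These components are tangent to $K$.
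\item[(M2)] Every small deformation of $R$ is a line in $K^{[r]}\times\{e\}$ for some $e\in S^{[n-r]}$.
\end{enumerate}

The first holds because the base points of the pencil are the points of $c\cap c'$. For the second, note that $S^{[n]}$ is isomorphic to $S^{[r]}\times S^{[n-r]}$ near $R$. Since $K^{[r]}$ is Lagrangian in $S^{[r]}$, the normal bundle of $K^{[r]}\times S^{[n-r]}$ restricts on $R$ to $\Omega_{\PP^r}|_R$, which has no sections. So the lines in (M2) form a smooth family whose tangent space is all of $H^0(R,N_R)$.

\subsection{Proof of Proposition \ref{chains}}

\emph{Step 1: the end points.} By Lemma \ref{loops}, we can fix a finite set $\mathcal W$ of loops whose differences generate $\NS(S)$ modulo $2$.

Choose $a^0$ in the domain of $g$ such that $b^0=g(a^0)$ differs from $a^0$, and both are reduced and disjoint from the exceptional curves. Taking the direction $\theta$ at each point of $a^0$ defines a Lagrangian subspace $V\subset T_{a^0}S^{[n]}$. In a sum of symplectic planes, every Lagrangian subspace is transversal to some sum of lines, one in each plane. So there are directions at the points of $b^0$ whose sum is transversal to $dg(V)$. This is an open condition. By Lemma \ref{dense}, after moving $a^0$ slightly, we may assume that these directions are tangent to distinct straight curves $\Gamma_1,\dots,\Gamma_n$, where $\Gamma_i$ meets $N_0$ and contains the point $b_i^0$. We may also assume that no $\Gamma_i$ occurs in the grid or in a loop of $\mathcal W$.

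For each $i$, use Lemma \ref{dense} to choose two more straight curves $K_i$ and $K_i'$ meeting $N_0$, different from each other and from all the curves chosen so far, together with points outside the grid
\[
y_i\in\Gamma_i\cap K_i,\qquad y_i'\in K_i\cap K_i',\qquad y_i''\in K_i'\cap\Gamma_i .
\]
Let $\Sigma$ be the finite set consisting of the curves of the grid, the curves of the loops in $\mathcal W$, and the curves $\Gamma_i,K_i,K_i'$. Move the points $b_i^0$ slightly along the $\Gamma_i$, and move $a^0=g^{-1}(b^0)$ accordingly, so that $b_i^0$ lies on no curve of $\Sigma$ except $\Gamma_i$. Choose points $p_i^0\in\Gamma_i$ with the same property which do not belong to $a^0$ or $b^0$.

Finally, choose a straight curve $\Gamma$ with direction very close to $\theta$ which passes very close to all the points of $a^0$ and to all the $p_i^0$. Then $\Gamma^{[n]}$ has a local branch which is $C^1$-close to the product of $n$ discs of direction $\theta$ through the points of $a^0$. Transversal intersections are stable under such perturbations, and $\theta$ is not the direction of any $\Gamma_i$. So we obtain:
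\begin{itemize}
\item a point $a\in\Gamma^{[n]}$ near $a^0$, such that $g(\Gamma^{[n]})$ meets $\Gamma_1\times\dots\times\Gamma_n$ transversally at $b=g(a)=\{b_1,\dots,b_n\}$;
\item points $p_i\in\Gamma\cap\Gamma_i$ near $p_i^0$, which do not belong to $a$ or $b$.
\end{itemize}
The points $p_i$ and $b_i$ lie on no curve of $\Sigma$ except $\Gamma_i$.

\medskip
\emph{Step 2: the chains.} Let $R_1$ be the move along $\Gamma$ from $a$ to $c_1=\{p_1,\dots,p_n\}$. By transversality, $dg(T_aR_1)$ is not contained in the Lagrangian subspace $\bigoplus T_{b_i}\Gamma_i$. After renumbering, we may therefore assume that
\begin{equation}\label{last}
\sigma\big(T_{b_n}\Gamma_n,\,dg(T_aR_1)\big)\ne0 .
\end{equation}
We call the point starting at $p_n$ the \emph{courier}, and the other $n-1$ points \emph{passengers}. The courier will change its position in every move.

Let $K$ be one of the curves $\Gamma_i,K_i,K'_i$, and suppose that the courier is on $N_0$. In a \emph{tour of $K$}, it moves along $N_0$ to $K$, then along $K$ to another exceptional curve, and then back to $N_0$ through a path of distinct curves of the grid. During the move along $K$, a passenger lying on $K$ can be carried to any point of $K$ outside the grid.

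Given $w\in\mathcal W$, we continue $R_1$ with the following moves.
\begin{enumerate}
\item[(i)] The courier moves along $\Gamma_n$ to $N_0$, and follows $w$ up to its last intersection point, which lies on $N_0$.
\item[(ii)] For $i=1,\dots,n-1$, it makes a tour of $\Gamma_i$, carrying the passenger $p_i$ to $b_i$.
\item[(iii)] It moves along $N_0$ to $\Gamma_n$, and then along $\Gamma_n$ to $b_n$.
\end{enumerate}
This gives a chain from $a$ to $b$. Let $\gamma_w$ be its class.

We define a second chain, with class $\gamma_w'$, by replacing the tour of $\Gamma_1$ with four successive tours of $\Gamma_1,K_1,K_1',\Gamma_1$. They carry the first passenger along the route
\[
p_1\to y_1\to y_1'\to y_1''\to b_1 .
\]
In both chains, the choices of Step 1 ensure that all the $c_k$ are reduced. They also ensure that, after $R_1$, a passenger lies on the curve of a move only when it is being carried. By \eqref{moveclass},
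\begin{equation}\label{differences}
\gamma_w-\gamma_{w'}=|w|-|w'|,\qquad \gamma_w'-\gamma_w\in\NS(S)-3\tau .
\end{equation}

\medskip
\emph{Step 3: admissibility.} No passenger changes its position in two consecutive moves. So by (M1), only the courier contributes to $\sigma(T_{c_k}R_k,T_{c_k}R_{k+1})$. It lies at a transversal intersection of the two curves along which it moves, and its contribution is therefore non-zero. With \eqref{last}, this proves (A1).

Consider a deformation as in (A2). By (M2), the points lying on the curve of a move stay on that curve at both ends of the move, and every other point has the same position at both ends. Hence $c_0(s)\in\Gamma^{[n]}$ and $c_l(s)\in\Gamma_1\times\dots\times\Gamma_n$. As $c_l(s)=g(c_0(s))$, transversality gives $c_0(s)=a$ and $c_l(s)=b$. This also fixes each passenger from its last move onwards. Every other point of every $c_k(s)$ lies on two distinct fixed curves, the one along which it arrived and the one along which it will leave. So all the $c_k(s)$ are constant, and so are the lines $R_k(s)$ that they span. This proves (A2).

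The proposition now follows from \eqref{differences} and the choice of $\mathcal W$. \qed

\section{Proof of Theorem \ref{main}}

The case $n=1$ is the Lefschetz $(1,1)$-theorem, so we assume that $n\ge3$; recall that $n$ is odd. Let $H=H^2(X,\ZZ)\subset\Lambda$, let $j$ be the action of $g$ on $H$, and let $N$ and $T$ be its invariant and anti-invariant sublattices. Then $N$ contains an ample class, and $T$ has two positive directions. Let $\Omega$ be the connected component of
\[
\{t\in\PP(T\otimes\CC)\mid (t,t)=0,\ (t,\bar t)>0\}
\]
which contains the period of $X$. All deformations of $X$ below are marked by parallel transport from $X$.

\begin{lemma}\label{rank}
The lattice $T$ has rank $12$ or $13$.
\end{lemma}

\begin{proof}
Write $[k]=1+y^2+\dots+y^{2k-2}$. The formula of G\"ottsche and Soergel \cite{GS} gives
\[
\textstyle\sum_q h^{1,q}(X)y^q=20y[n]+y(1+y^2)[n-1]=21y[n]+y^3[n-2].
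\]
So the Lefschetz decomposition of $H^{1,*}(X)$ with respect to $\bar\sigma$ consists of $21$ strings of length $n$ starting in $H^{1,1}$, and one string of length $n-2$. Both lengths are odd, and $g^*\bar\sigma=-\bar\sigma$. As $g$ has no fixed points, the holomorphic Lefschetz formula for $\Omega^1_X$ shows that the trace of $g$ on $H^{1,1}(X)$ is $\pm1$. Hence the anti-invariant part of $H^{1,1}(X)$ has dimension $10$ or $11$.
\end{proof}

Call $t\in\Omega$ \emph{general} if it is the period of a deformation $(X',g')$ of $(X,g)$, with $g'$ free, such that $\NS(X')=N$ and every algebraic class on $X'/g'$ is persistent.

\begin{lemma}\label{general}
The general points have full measure in $\Omega$.
\end{lemma}

\begin{proof}
Fix an ample class $h\in N$. By the Torelli theorem and the description of the ample cone \cite{Markman,BHT}, the period map embeds the space of marked deformations of $X$ on which $h$ is ample into a component of the period domain of $h^\perp$. The image is the complement of a locally finite union of hyperplanes. It meets $\Omega$ in a connected open subset $\Omega^\circ$ of full measure.

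By (T2) and (T3), the isometry $j$ is induced by an involution on every manifold with period in $\Omega^\circ$, and locally these involutions form families. The fixed locus in such a family is smooth and proper over the base. So all of these involutions are free. We conclude by Lemma \ref{persistent}.
\end{proof}

\begin{lemma}\label{special}
Let $\alpha\in H/2H$ be non-zero. There is a marked deformation $X_0=S^{[n]}$ of $X$ with period in $\Omega$, such that $S$ is a Kummer surface as in Section 2, and $\alpha$ does not lie in the reduction modulo $2$ of the transcendental lattice of $X_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{rank}, the quadratic form $x^2/2$ on $T/2T$ vanishes on a subspace of dimension $5$. Choose a plane in this subspace which meets the span of $v$ and $\alpha$ in $\Lambda/2\Lambda$ trivially. For each odd prime $p$ dividing $n-1$, choose a plane in $T/pT$ not containing $v$. Spanning a positive definite plane is an open condition on a pair of vectors, and it is invariant under scaling. So we can lift bases of all these planes simultaneously to two vectors of $T$ which span a positive definite plane. Let $T_0\subset T$ be the saturation of their span.

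All squares in $T_0$ are divisible by $4$, and $\alpha\notin T_0/2T_0$. Moreover $T_0\oplus\ZZ v$ is primitive in $\Lambda$. This holds by construction at the primes dividing $2n-2$, and it is automatic at the other primes, where $v^2$ is a unit.

Orient $T_0$ so that it defines a point of $\Omega$, and let $S$ be the K3 surface with this oriented transcendental lattice. As its squares are divisible by $4$, the surface $S$ is the Kummer surface of an abelian surface of Picard number $4$ \cite[Chapter 14]{Huy}. Such an abelian surface is a product of isogenous elliptic curves with complex multiplication \cite{SM}.

A positive definite even lattice of rank $3$ has a unique primitive embedding in $\Lambda$ up to isometry \cite[Theorem 1.14.4]{Nikulin}. So there is an isometry from $\Lambda$ to the Mukai lattice of $S$ which extends the identification of $T_0$ and sends $v$ to $(1,0,1-n)$. By (T1), it gives the required marking of $S^{[n]}$, up to sign.
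\end{proof}

\begin{proposition}\label{hodge}
Let $X_0=S^{[n]}$ be as in Lemma \ref{special}. Then $\NS(S)\oplus\ZZ\tau\subset P$.
\end{proposition}

\begin{proof}
Restrict the Kuranishi family of $X_0$ to a small disc $\Delta\subset\Omega$ centred at the period of $X_0$. This gives a family $\X\to\Delta$. By Lemma \ref{general} and Fubini's theorem, we can choose the disc so that almost all of its points are general. For general $t\in\Delta$ we have $\NS(X_t)=N$. So $X_t$ is projective, and $j$ is induced by an involution $g_t$ of $X_t$, by (T2).

\emph{The limit of the involutions.} Let $\omega_t$ be a continuous family of K\"ahler forms. The graph of $g_t$ has volume proportional to $\int(\omega_t+j\omega_t)^{2n}$, which is bounded. By Bishop's theorem, the components of the relative cycle space of $\X\times_\Delta\X$ containing these graphs are proper over $\Delta$. One of them contains uncountably many of the graphs. By (T3), a fibre $X_t$ has at most one automorphism inducing $j$, so this component maps bimeromorphically to $\Delta$. It defines a meromorphic map $g:\X\dashrightarrow\X$ over $\Delta$, which restricts to $g_t$ for all general $t$ outside a discrete set.

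The indeterminacy locus of $g$ has codimension at least two, so $g$ is defined on a dense open subset of $X_0$. Where it is defined, it changes the sign of the relative symplectic form, and hence it is a local isomorphism. We can therefore apply Proposition \ref{chains}. Since $2H_2(X)\subset P$, it remains to show that the class $\gamma$ of an admissible chain lies in $P$.

\emph{Comparison with deformations of $(X,g)$.} Take a small general $t$ outside the discrete set above, and let $(X',g')$ be the deformation of $(X,g)$ with period $t$. By (T2) there is a birational map $X_t\dashrightarrow X'$ which is the identity on $T$. It commutes with $j$, so it is equivariant by (T3). A fixed point of $g_t$ would give a fixed point of $g'$ \cite{KS}. Hence $g_t$ is free, and $\pi_*\gamma$ is algebraic on $X_t/g_t$ by Proposition \ref{closing}.

Let $W$ be a smooth projective equivariant resolution of the birational map. Lift $\gamma$ to $H_2(W)$, and let $\gamma'$ be the image of the lift in $H_2(X')$. A birational morphism of smooth projective varieties induces an isomorphism on $H_2$ modulo algebraic classes \cite{SV}. Applying this to the morphisms from the quotient of $W$ to $X_t/g_t$ and to $X'/g'$, we see that $\pi_*\gamma'$ is algebraic on $X'/g'$. As $t$ is general, $\gamma'\in P$.

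The two pullbacks of $T$ to $W$ agree, so $\gamma-\gamma'$ pairs trivially with $T$. It is therefore $j$-invariant, and it lies in $P$ by \eqref{inP}. Thus $\gamma\in P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $P\neq H_2(X)$. Since $P$ contains $2H_2(X)$, some non-zero class $\alpha\in H/2H=\operatorname{Hom}(H_2(X),\ZZ/2)$ vanishes on $P$. Choose $X_0=S^{[n]}$ as in Lemma \ref{special}, with transcendental lattice $T_0$. The annihilator of $T_0$ in $H_2(X_0)$ is $\NS(S)\oplus\ZZ\tau$, and $\alpha$ vanishes on it by Proposition \ref{hodge}. As $T_0$ is primitive, this means that $\alpha\in T_0/2T_0$, which is a contradiction. So $P=H_2(X)$, and the theorem follows because $\pi_*$ is surjective.
\end{proof}

\section{Quotients of generalized Kummer varieties}\label{kummer}

We recall the construction of \cite{BNS,OS}. Let $d\in\{2,3,4\}$ divide $n+1$, where $n\geq2$. Let $E$ be an elliptic curve with a group automorphism $\zeta$ of order $d$, and let $\varepsilon\ne0$ be a fixed point of $\zeta$. Let $F=\CC/(\ZZ+\ZZ z)$, and define an automorphism of $A=E\times F$ by
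\[
g(x,y)=(\zeta x,\,y+\tfrac1d).
\]
Let $X$ be the fibre of the sum map $A^{[n+1]}\to A$ over $(\varepsilon,0)$. If a subscheme is invariant under a non-trivial power of $g$, its first coordinates sum to zero. So $G=\langle g\rangle$ acts freely on $X$. We put $Y=X/G$.

There is an equivariant decomposition $H_2(X)=H_2(A)\oplus\ZZ\eta$, where $\eta$ is invariant and the projection to $H_2(A)$ is induced by the universal subscheme. The Kuranishi space of $Y$ has dimension $2$ for $d=2$, and dimension $1$ otherwise. So all small deformations of $Y$ arise by varying the elliptic curves.

\begin{proof}[Proof of Theorem \ref{kum}]
By Lemma \ref{persistent}, it suffices to treat the manifolds $Y$ just constructed. By \eqref{inP}, it suffices to show that curves generate $Q=H_2(Y)/\pi_*(H_2(X)^G)$.

Suppose first that $d=2$. Fix an invariant set $I\subset A$ of $n-1$ points, with sum $(0,-y_0)$. The involution $\iota(p)=(\varepsilon,y_0)-p$ commutes with $g$. Let $S$ be the Kummer surface resolving $A/\iota$. The map $p\mapsto\{p,\iota(p)\}\cup I$ gives an equivariant rational map $S\dashrightarrow X$, defined outside a finite set, and the induced map $H_2(S)\to H_2(A)$ is surjective \cite[Chapter 14]{Huy}. The involution $g$ of $S$ is anti-symplectic and has at most finitely many fixed points. So it is free, and $S/g$ is an Enriques surface. Then $H_2(S/g)$ is generated by curves, and it maps onto $Q$.

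Now let $d=3$ or $4$, and let $p$ be the prime dividing $d$. The coinvariants $H_1(E)_G$ form a cyclic group of order $p$; let $e$ be a generator. Then $Q$ is a quotient of
\[
H_1(E)_G\otimes H_1(F)=\langle e\otimes1,\ e\otimes z\rangle\cong(\ZZ/p)^2 .
\]
The bielliptic surface $B=A/G$ is a flat $E$-bundle over $F/G$, with flat sections $F_0$ and $F_\varepsilon$ given by the points $0$ and $\varepsilon$. The Leray spectral sequence gives
\[
H_2(B)=\ZZ[E]\oplus\ZZ[F_0]\oplus H_1(F/G,H_1(E)),
\]
where the last term has local coefficients and is isomorphic to $\ZZ/p$. It is generated by the image of $e\otimes z$, while $e\otimes 1$ maps to zero. It is also generated by $[F_\varepsilon]-[F_0]$, because the connecting map from flat sections to $H^1(F/G,H_1(E))$ is injective. The universal subscheme descends to a correspondence from $Y$ to $B$, which induces a homomorphism
\[
\rho:Q\to H_2(B)/\langle[E],d[F_0]\rangle .
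\]

For general $u_1,\dots,u_n\in F$, consider the map $F\to X$ defined by
\[
y\mapsto\Big\{(\varepsilon,y+u_1),\ (0,y+u_2),\ \dots,\ (0,y+u_n),\ \big(0,-ny-\textstyle\sum u_i\big)\Big\}.
\]
It is equivariant since $n\equiv-1\pmod d$. Let $\beta\in Q$ be the class of the resulting map $F/G\to Y$. Then
\[
\rho(\beta)=[F_\varepsilon]+(n-1+n^2)[F_0]=[F_\varepsilon]-[F_0]\neq0 .
\]
Hence $\beta=r\,e\otimes z+s\,e\otimes1$, with $r$ prime to $p$.

The curve exists for every $z$ in the upper half-plane, so every monodromy transform of $\beta$ is algebraic as well. The monodromy $z\mapsto z+1$ changes $\beta$ by $r\,e\otimes1$. Therefore $e\otimes1$ and $e\otimes z$ are both algebraic in $Q$.
\end{proof}

\end{document}
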